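\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bcap}{Bcap}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[A Dirichlet principle for branching capacity]{A Dirichlet principle and a Kakutani theorem for critical branching random walks}
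\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a critical branching random walk on $\Z^d$ visits a finite set, and the associated branching capacity. Both are given by an exact Dirichlet principle, valid for every critical offspring law and every step distribution. For centered steps, and for a class of offspring laws containing the domains of attraction of all stable laws of index in $(1,2]$, we deduce that branching capacity is comparable to an explicit Orlicz--Riesz capacity, uniformly over all finite sets. The steps need only satisfy a tail bound, which is a weak fourth moment when the offspring variance is finite. For power-type branching, no weaker tail bound suffices. For power-law steps beyond the threshold we find the order of the capacity of a ball, whose exponent differs from the Riesz exponent.
\end{abstract}

\keywords{Branching random walk, branching capacity, Dirichlet principle, convolutional Riccati equation, Riesz capacity, stable branching}
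\subjclass[2020]{60J80, 60J45, 60G50, 31C45}
\maketitle

\section{Introduction}

Branching capacity was introduced by Zhu \cite{Zhu16} to measure how visible a set is to a distant critical branching random walk. It plays the role that Newtonian capacity plays for a single walk: in the transient regime, the probability of reaching the set is asymptotic to its capacity times the Green function. It has since appeared in the study of local times, of random walk ranges, and of high-dimensional critical percolation (see \cite{ASS26,Sch24,Sch26}).

\subsection{Capacities for branching processes -- an overview of the literature}
Branching capacity is defined through the escape probabilities of an infinite random tree, and is hard to estimate from its definition. The basic problem is to describe it analytically, as Dirichlet's principle and Kakutani's theorem do for a single particle. The existing results fall into two groups.

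The first concerns superdiffusions. Dynkin \cite{Dyn91}, using the work of Baras and Pierre \cite{BP84} on removable singularities, identified the polar sets of super-Brownian motion as the null sets of a Sobolev capacity. Hitting estimates and a Wiener test were obtained in \cite{DL97}, and more general nonlinearities were treated by means of Orlicz capacities in \cite{Kuz00}. These arguments use the locality of the Laplacian.

The second concerns the lattice. Building on the infinite invariant tree of Le Gall and Lin \cite{LL16}, Zhu related branching capacity to hitting probabilities in dimension $d\ge5$. The result closest to ours is due to Asselah, Schapira and Sousi \cite{ASS26}. For light-tailed steps and offspring laws with at least a finite variance, they prove that
\begin{equation}\label{ASS}
\Bcap(K)^{-1}\asymp\min_{\mu}\sum_{x,y\in K}\frac{\mu(x)\mu(y)}{(1+|x-y|)^{d-4}},
\end{equation}
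where $\mu$ ranges over probability measures on $K$. See \cite{AOSS25} for a related comparison with sums of random walks, and \cite{BDH24} for the scaling limit. Recently, Aurillard \cite{Aur26} extended branching capacity and its relation to hitting probabilities to stable branching random walks.

To our knowledge, three questions have remained open. Is there an exact variational formula for branching capacity? What replaces \eqref{ASS}, for arbitrary sets, when the offspring variance is infinite? How heavy may the tails of the steps be?

\subsection{Our contributions}
Firstly, Theorem \ref{thm:dir} expresses both the branching capacity and the hitting probability as the infimum of an explicit convex functional. The formulas are identities. They need no moment, symmetry, transience or dimension assumption.

Secondly, Theorem \ref{thm:kak} extends \eqref{ASS} to infinite offspring variance and to unbounded, possibly asymmetric, steps. For $\gamma$-stable branching, the quadratic energy is replaced by the nonlinear Riesz capacity of order $2$ and exponent $q=\gamma/(\gamma-1)$. The step $X$ is required to be centered and to satisfy $\PP[|X|>t]=O(t^{-2q})$. The proof does not use pointwise estimates on the Green function of $X$.

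Thirdly, no weaker tail bound is sufficient (Proposition \ref{pro:sharp}). For example, suppose that the offspring variance is finite, $d\ge5$, and the steps are symmetric with probabilities of order $|x|^{-d-\beta}$, $2<\beta<4$. Such a walk is diffusive, yet a ball of radius $R$ has capacity of order
\[
R^{d(d-4)/(d-4+\beta)}
\]
instead of $R^{d-4}$. Theorem \ref{thm:ball} also covers $\beta<2$ and stable branching. Beyond the threshold we determine the capacity explicitly only for balls; general sets are then described by Theorem \ref{thm:dir} alone.

\subsection{Connections with Hawkes processes and semilinear equations}
Our starting point has a counterpart in the work of Pace and \v Zitkovi\'c \cite{PZ24} on nearly unstable Hawkes processes. They set aside martingale methods, pass to the cluster of a single progenitor, and condition on one generation. This gives a convolutional Riccati equation for the Laplace functional, which they analyze by comparison and by expansion around a given solution, with no integrability assumption on the kernel.

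A hitting probability is a limit of such Laplace functionals, and it solves an equation of the same kind. We linearize that equation around its solution and solve the adjoint linear problem. By convexity, the result is an optimal test function. As in \cite{PZ24}, the kernel is arbitrary. In particular, Theorem \ref{thm:dir} covers critical Hawkes clusters in discrete time, which correspond to Poisson offspring and positive steps.

The use of convex duality and of powers of cutoff functions for semilinear equations is due to Baras and Pierre \cite{BP84,BP85}. We also use Hedberg's inequality \cite{Hed72} and the smooth truncation of potentials (see \cite[Chapter 3]{AH96}). The additional difficulty on the lattice is a remainder caused by long jumps, which has no counterpart for diffusions and which produces the threshold $2q$. The same exponent governs the tightness of discrete snakes \cite{JM05,Mar20}.

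\subsection{Organization of the paper}
Section \ref{sec:main} describes the model and states the two main theorems. Section \ref{sec:prop} derives properties of branching capacity from them, including the results on heavy tails. The appendix has four parts: the Riccati equation, the proof of Theorem \ref{thm:dir}, two analytic estimates, and the proof of Theorem \ref{thm:kak}.

\subsection{Notation and conventions}
Sums without a range are taken over $\Z^d$. We write $B_R=\{x\in\Z^d:|x|\le R\}$, $\delta_z=1_{\{z\}}$, $t_+=\max(t,0)$, and $\hat f(\xi)=\sum_x f(x)e^{i\xi\cdot x}$. The set $K\subset\Z^d$ is always finite. The constants $c,C\in(0,\infty)$ may change from line to line. They depend on the model, but never on sets, radii or test functions. The relation $f\asymp g$ means that $cg\le f\le Cg$. The Hardy--Littlewood maximal operator on $\R^d$ is denoted by $M$.

\section{Two theorems on branching capacity}\label{sec:main}

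\subsection{Branching random walks}
Let $\nu$ be a probability measure on $\{0,1,\dots\}$ with mean $1$ and $\nu(1)<1$. Let $X$ be a $\Z^d$-valued random variable with law $\theta$, not identically zero. We set
\[
Pf(x)=\E[f(x+X)],\qquad P^*f(x)=\E[f(x-X)].
\]
The branching random walk starts with one particle at $x$. Particles have independent numbers of children with law $\nu$, and each child is displaced from its parent by an independent copy of $X$. The family tree is almost surely finite. We write $\cR(x)$ for the set of all positions, the initial one included, and
\[
u_K(x)=\PP[\cR(x)\cap K\neq\emptyset].
\]

To define the capacity, let $S_n=x-X_1-\dots-X_n$ be the reversed random walk. At each $S_n$, $n\geq1$, place a particle which has $j$ children with probability $\sum_{i>j}\nu(i)$, $j\ge0$. Each child takes a step with law $\theta$ and starts a branching random walk. All these choices are independent. Let $\cR_-(x)$ consist of the points $S_n$, $n\ge1$, and of the positions of all the attached particles.

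\begin{definition}[\cite{Zhu16}]
The \emph{branching capacity} of $K$ is
\[
\Bcap(K)=\sum_{x\in K}\PP[\cR_-(x)\cap K=\emptyset].
\]
\end{definition}

The offspring law enters our results through the functions
\[
F(v)=1-\sum_{j\ge0}\nu(j)(1-v)^j,\qquad \Psi(v)=v-F(v),\qquad v\in[0,1].
\]
The function $F$ is concave, increasing and continuously differentiable, with $F(0)=0$ and $F'(0)=1$. The Legendre transform
\[
\Psi^*(t)=\max_{0\le v\le1}\big(tv-\Psi(v)\big)
\]
is convex and vanishes for $t\le0$. It satisfies $0<\Psi^*(t)\le t$ for $t>0$, and $\Psi^*(1)=F(1)$.

\subsection{A Dirichlet principle}
For $a,b\ge0$ define
\begin{equation}\label{Gamma}
\Gamma(a,b)=\max_{0\le v\le1}\big(aF(v)-bv\big)=a\,\Psi^*\Big(\frac{a-b}{a}\Big),
\end{equation}
with $\Gamma(0,b)=0$. This function is convex and vanishes when $a\le b$. Moreover,
\begin{equation}\label{Gbounds}
\Gamma(a,0)=F(1)a,\qquad \Psi^*(a-b)\le\Gamma(a,b)\le a-b\quad\text{for }0\le b\le a\le1.
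\end{equation}
Let $\cH_K$ be the set of all $h:\Z^d\to[0,1]$ which vanish on $K$ and equal $1$ outside a finite set. The \emph{energy} of $h\in\cH_K$ is
\[
\cE_K(h)=\sum_{x\in K}P^*h(x)+\sum_{x\notin K}\Gamma\big(P^*h(x),h(x)\big).
\]
By \eqref{Gbounds},
\begin{equation}\label{Ebounds}
\sum\Gamma(P^*h,h)\le\cE_K(h)\le F(1)^{-1}\sum\Gamma(P^*h,h).
\end{equation}

\begin{theorem}\label{thm:dir}
For all $d\ge1$, all $\nu$ and $\theta$ as above, and every finite $K$,
\begin{equation}\label{dir1}
\Bcap(K)=\inf_{h\in\cH_K}\cE_K(h).
\end{equation}
Moreover, for every $z\in\Z^d$,
\begin{equation}\label{dir2}
u_K(z)=\inf_h\Big\{\sum_{K}(P^*h+\delta_z)+\sum_{K^c}\Gamma(P^*h+\delta_z,h)\Big\},
\end{equation}
where the infimum is over all finitely supported $h\ge0$ that vanish on $K$.
\end{theorem}

\subsection{A Kakutani theorem}
To compare $\Bcap$ with a capacity that does not involve $\theta$, we need one assumption on the offspring and one on the steps.

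\begin{assA}[Polynomial growth]
There are a nondecreasing $\vp:[0,\infty)\to[0,\infty)$ and exponents $1<r_0\le r<\infty$ such that $\vp\asymp\Psi^*$ on $[0,1]$ and
\begin{equation}\label{index}
c\lambda^{r_0}\vp(t)\le\vp(\lambda t)\le C\lambda^{r}\vp(t)\qquad\text{for all }t>0,\ \lambda\ge1.
\end{equation}
\end{assA}

\begin{assB}[Tail bound]
$\PP[|X|>t]\le C\vp(t^{-2})$ for all $t\ge1$.
\end{assB}

For $d\ge3$, let $k(x)=(1+|x|)^{2-d}$ and define the \emph{Orlicz--Riesz capacity}
\[
\Cp_\vp(K)=\inf\Big\{\sum\vp(f):\ f\ge0,\ k*f\ge1\text{ on }K\Big\}.
\]

\begin{theorem}\label{thm:kak}
Let $d\ge3$ and suppose that Assumption A holds. Suppose that $X$ is centered, has finite variance, and that its support generates the group $\Z^d$. Then
\[
\Bcap(K)\ge c\,\Cp_\vp(K)\qquad\text{for all finite }K.
\]
If Assumption B holds as well, then
\[
\Bcap(K)\asymp\Cp_\vp(K)\qquad\text{for all finite }K.
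\]
\end{theorem}

\subsection{Sufficient conditions for Assumptions A and B}\label{ssc:suff}
We say that the branching is \emph{of power type} $\gamma\in(1,2]$ if $\Psi(v)\asymp v^\gamma$ on $[0,1]$, and we then write $q=\gamma/(\gamma-1)$. This holds with $\gamma=2$ when $\nu$ has finite variance, and with $\gamma<2$ when $\sum_{i>j}\nu(i)\asymp j^{-\gamma}$.

In this case $\Psi^*(t)\asymp t^q$ on $[0,1]$. The upper bound follows by maximizing $tv-cv^\gamma$ over $v\geq0$, and the lower bound by taking $v$ to be a small multiple of $t^{q-1}$. Hence Assumption A holds with $\vp(t)=t^q$, and Assumption B reads
\[
\PP[|X|>t]=O(t^{-2q}).
\]
We denote the corresponding capacity by $\Cp_q$. By duality (see \cite[Section 2.5]{AH96}),
\[
\Cp_q(K)^{-1/q}=\min_\mu\|k*\mu\|_{\ell^\gamma},
\]
where $\mu$ ranges over probability measures on $K$. Since $k*k\asymp(1+|\cdot|)^{4-d}$ for $d\ge5$, Theorem \ref{thm:kak} yields \eqref{ASS} for every finite-variance offspring law and every centered irreducible walk with a weak fourth moment.

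More generally, let $\nu$ belong to the domain of attraction of a stable law of index $\gamma\in(1,2]$. Then $\Psi$ and $\Psi^*$ vary regularly at $0$, with indices $\gamma$ and $q$. By Potter's bounds (see \cite{BGT87}), Assumption A holds with $\vp=\Psi^*$ on $[0,1]$ and $\vp(t)=\Psi^*(1)t^2$ for $t\ge1$.

\section{Properties of branching capacity}\label{sec:prop}

Throughout this section the branching is of power type $\gamma$.

\subsection{Dependence on the offspring law}
The following is immediate from \eqref{Gamma}, \eqref{Ebounds} and \eqref{dir1}.

\begin{corollary}\label{cor:univ}
With constants that depend on $\nu$ only, and not on $d$, $\theta$ or $K$,
\[
\Bcap(K)\asymp\inf_{h\in\cH_K}\sum_x\frac{\big(P^*h(x)-h(x)\big)_+^{\,q}}{P^*h(x)^{\,q-1}},
\]
where $0/0=0$. In particular, any two offspring laws of the same power type give comparable capacities, whatever the step distribution.
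\end{corollary}

\subsection{An isoperimetric inequality}
Let $\theta_n$ be the $n$-fold convolution of $\theta$, and consider the condition
\begin{equation}\label{hk}
\sup_x\theta_n(x)\le Cn^{-d/\alpha}\qquad\text{for all }n\ge1.
\end{equation}
It holds if $\theta$ is symmetric, $\theta(0)>0$ and $1-\hat\theta(\xi)\ge c|\xi|^\alpha$ on $[-\pi,\pi]^d$. Indeed, $\hat\theta\ge2\theta(0)-1>-1$, so $|\hat\theta(\xi)|\le1-c|\xi|^\alpha$, and Fourier inversion gives \eqref{hk}.

\begin{proposition}\label{pro:iso}
Suppose that \eqref{hk} holds for some $\alpha>0$ with $d>\alpha q$.
\begin{enumerate}
\item For every finite $K$, $\Bcap(K)\ge c|K|^{1-\alpha q/d}$.
\item If $1\le R\le\rho$ and $\theta\ge\eps/|B_{2\rho}|$ on $B_{2\rho}$, then
\[
\Bcap(B_R)\ge c\min\big(\eps R^d,\rho^{d-\alpha q}\big),
\]
with $c$ independent of $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that, for $h\in\cH_K$ and any finite nonempty set $A$,
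\begin{equation}\label{half}
\sum_Ah\le\tfrac12|A|\quad\Longrightarrow\quad\cE_K(h)\ge c|A|^{1-\alpha q/d}.
\end{equation}
Let $\mu=1_A/|A|$ and $f=(P^*h-h)_+$. Lemma \ref{lem:pot} and H\"older's inequality give
\[
\tfrac12\le\sum\mu\,(1-h)\le\|f\|_{\ell^q}\sum_{n\ge0}\|P^n\mu\|_{\ell^\gamma},\qquad\|f\|_{\ell^q}^q\le C\cE_K(h).
\]
By Young's inequality and \eqref{hk},
\[
\|P^n\mu\|_{\ell^\gamma}\le\min\big(\|\mu\|_{\ell^\gamma},\|\theta_n\|_{\ell^\gamma}\big)\le C\min\big(|A|^{-1/q},n^{-d/(\alpha q)}\big).
\]
Splitting the sum at $n=|A|^{\alpha/d}$, we bound it by $C|A|^{\alpha/d-1/q}$. This proves \eqref{half}, and (1) follows from \eqref{dir1} with $A=K$.

For (2), take $K=B_R$ and $A=B_\rho$. If the hypothesis of \eqref{half} holds, then $\cE_K(h)\ge c\rho^{d-\alpha q}$. Otherwise, for every $x\in K$,
\[
P^*h(x)\ge\sum_{y\in A}\theta(x-y)h(y)\ge c\eps,
\]
so that $\cE_K(h)\ge c\eps R^d$.
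\end{proof}

\subsection{Sharpness of Assumption B}
Testing with $f=CR^{-2}1_{B_R}$ shows that $\Cp_q(B_R)\le CR^{d-2q}$ for $R\ge1$. The next result therefore says that no weaker bound on the tail of $X$ can replace Assumption B.

\begin{proposition}\label{pro:sharp}
Let $d>2q$, and let $\tau:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\limsup_{t\to\infty}t^{2q}\tau(t)=\infty$. There is a symmetric step $X$ of finite variance, whose support generates $\Z^d$, such that $\PP[|X|>t]\le\tau(t)$ for all $t\ge1$ and
\[
\sup_{R\ge1}R^{2q-d}\Bcap(B_R)=\infty.
\]
\end{proposition}

\begin{proof}
Choose $\rho_j\ge2^j$, $j\ge1$, such that $\eps_j:=j\rho_j^{-2q}\le2^{-j}\tau(2\rho_j)$. Since $q\ge2$, we have $\sum_j\eps_j\le1/2$ and $\sum_j\eps_j\rho_j^2<\infty$. Let $X$ be uniform on $B_{2\rho_j}$ with probability $\eps_j$, and uniform on $B_1$ with the remaining probability. For $t\geq 1$,
\[
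\PP[|X|>t]\le\sum_{j:\,2\rho_j>t}2^{-j}\tau(2\rho_j)\le\tau(t).
\]
Condition \eqref{hk} holds with $\alpha=2$. For $R_j=j^{-1/d}\rho_j$ we have $\eps_jR_j^d=\rho_j^{d-2q}$, so Proposition \ref{pro:iso} gives
\[
\Bcap(B_{R_j})\ge c\rho_j^{d-2q}=c\,j^{1-2q/d}R_j^{d-2q}.\qedhere
\]
\end{proof}

\subsection{Balls and power-law steps}

\begin{theorem}\label{thm:ball}
Let $\theta$ be symmetric, with $\theta(x)\asymp(1+|x|)^{-d-\beta}$ for some $\beta\in(0,2q)\setminus\{2\}$. Put $\alpha=\min(\beta,2)$ and suppose that $d>\alpha q$. Then, for $R\ge1$,
\[
\Bcap(B_R)\asymp R^{\,d(d-\alpha q)/(d-\alpha q+\beta)}.
\]
\end{theorem}

The exponent is strictly larger than the exponent $d-\alpha q$ suggested by the scaling of the walk. In particular, for power-law steps with $\beta>2$ and $d>2q$, the two-sided comparison in Theorem \ref{thm:kak} holds if and only if $\beta\ge2q$.

\begin{proof}
Since $\beta<\alpha q$, the number $\kappa=d-\alpha q+\beta$ lies in $(0,d)$. Set $\rho=R^{d/\kappa}$. The claimed order is then
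\begin{equation}\label{balance}
\rho^{d-\alpha q}=R^d\rho^{-\beta}.
\end{equation}

\emph{Lower bound.} For $0<|\xi|\le1$ we have
\[
1-\hat\theta(\xi)\ge c\sum_{|x|\le1/|\xi|}(\xi\cdot x)^2\theta(x)\ge c|\xi|^\alpha.
\]
Also $\hat\theta<1$ on $[-\pi,\pi]^d\setminus\{0\}$, so \eqref{hk} holds. We apply Proposition \ref{pro:iso}(2) with $\eps=c\rho^{-\beta}$.

\emph{Upper bound.} As $\Bcap(K)\le|K|$, we may assume that $R$ is large. Define $s$ by
\begin{equation}\label{sdef}
(\rho/R)^s=\rho^\beta R^{-\alpha/2},\qquad\text{that is,}\qquad s=\frac{\beta d-\alpha\kappa/2}{d-\kappa}.
\end{equation}
Then $s>\beta$, because $\beta>\alpha/2$. Fix smooth functions $H_0,H_1:(0,\infty)\to[0,1]$ such that $H_0=0$ on $(0,1]$, $H_0=1$ on $[2,\infty)$, $H_1(t)=t^s$ on $(0,1/2]$, $H_1=1$ on $[1,\infty)$, and $H_1>0$. Define
\[
h(x)=H_0(|x|/R)\,H_1(|x|/\rho)\quad\text{for }x\in\R^d\setminus\{0\},\qquad h(0)=0.
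\]
Its restriction to $\Z^d$ belongs to $\cH_{B_R}$, and
\[
h(y)\le C\min\big(1,(|y|/\rho)^s\big),\qquad|\nabla^2h(y)|\le C|y|^{-2}(|y|/\rho)^s1_{\{|y|\ge R\}}.
\]

Points with $|x|\ge\rho$ contribute nothing to the energy. For $|x|<\rho$, put $t=\max(|x|,R)$ and $D(x)=(P^*h(x)-h(x))_+$. By symmetry and Taylor's formula, the steps with $|X|\le t/2$ contribute to $P^*h(x)-h(x)$ at most
\[
Ct^{-2}(t/\rho)^s\,\E[|X|^2;|X|\le t]\le Ct^{-\alpha}(t/\rho)^s.
\]
For the remaining steps $|x-X|\le3|X|$. Since $s>\beta$, they contribute at most
\[
C\,\E\big[\min(1,(|X|/\rho)^s)\big]\le C\rho^{-\beta}.
\]
Hence $D(x)\le C\big(t^{-\alpha}(t/\rho)^s+\rho^{-\beta}\big)$.

On $B_{2R}$, \eqref{sdef} gives $D\le C\rho^{-\beta}$. By \eqref{Gbounds}, these points contribute at most $CR^d\rho^{-\beta}$ to the energy. For $2R<|x|<\rho$ we have $h(x)\asymp(|x|/\rho)^s$, so
\[
\Gamma(P^*h,h)(x)\le C\frac{D(x)^q}{h(x)^{q-1}}\le C|x|^{-\alpha q}+C\rho^{-\beta q}(\rho/|x|)^{s(q-1)}.
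\]
The first term sums to at most $C\rho^{d-\alpha q}$. If $s(q-1)<d$, the second sums to at most $C\rho^{d-\beta q}\le C\rho^{d-\alpha q}$. If $s(q-1)\ge d$, then by \eqref{sdef} it sums to at most
\[
C(\log R)\,R^d\rho^{-\beta q}(\rho/R)^{s(q-1)}=C(\log R)\,R^{-\alpha(q-1)/2}\,R^d\rho^{-\beta}\le CR^d\rho^{-\beta}.
\]
We conclude by \eqref{balance} and \eqref{dir1}.
\end{proof}

\appendix

\section{Auxiliary results and the proofs of the main theorems}

\subsection{The convolutional Riccati equation}
In this subsection and the next, $\nu$ and $\theta$ are arbitrary, and $u=u_K$. Conditioning on the first generation gives
\begin{equation}\label{ric}
u=1\ \text{ on }K,\qquad u=F(Pu)=Pu-\Psi(Pu)\ \text{ on }K^c.
\end{equation}
Our first lemma identifies the capacity with the total flux of $u$. Its proof uses the first-visit decomposition of \cite{Zhu16}.

\begin{lemma}\label{lem:flux}
The function $u-Pu$ is summable, and
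\begin{equation}\label{flux}
\Bcap(K)=\sum(u-Pu)=\sum_K(1-Pu)-\sum_{K^c}\Psi(Pu).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
w(x)=1_{K^c}(x)\sum_{j\ge0}\Big(\sum_{i>j}\nu(i)\Big)\big(1-Pu(x)\big)^j\in[0,1].
\]
Conditioning on the walk $S$ in the definition of $\cR_-(x)$, we get
\begin{equation}\label{esc}
\PP[\cR_-(x)\cap K=\emptyset]=\E_x\Big[\prod_{n\ge1}w(S_n)\Big].
\end{equation}

List the particles of the branching random walk in depth-first order. Let $u_n(x)$ be the probability that some particle lies in $K$ and that the first such particle belongs to generation $n$. Then $u_0=1_K$ and $u=\sum_nu_n$. Decomposing according to the first child of the root whose subtree meets $K$ gives $u_{n+1}=w\,Pu_n$. Therefore
\[
u-Pu=1_K-(1-w)Pu.
\]
Reversing paths, and using Tonelli's theorem and \eqref{esc}, we obtain
\begin{align*}
\sum(1-w)Pu&=\sum_{n\ge0}\sum(1-w)\,Pu_n\\
&=\sum_{x\in K}\sum_{n\ge0}\E_x\big[w(S_1)\cdots w(S_n)(1-w(S_{n+1}))\big]=|K|-\Bcap(K).
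\end{align*}
This proves summability and the first equality in \eqref{flux}. The second follows from \eqref{ric}.
\end{proof}

The next lemma converts a test function into a potential. We write $G^*=\sum_{n\ge0}(P^*)^n$.

\begin{lemma}\label{lem:pot}
For $h\in\cH_K$, the function $f=(P^*h-h)_+$ is finitely supported, takes values in $[0,1]$, and satisfies
\[
1-h\le G^*f,\qquad\sum\Psi^*(f)\le\cE_K(h).
\]
\end{lemma}

\begin{proof}
The function $f$ vanishes wherever $h=1$. The finitely supported function $\eta=1-h$ satisfies $\eta\le f+P^*\eta$, and hence $\eta\le G^*f+(P^*)^n\eta$ for every $n$. The last term tends to zero pointwise, since $\theta_n(x)\to0$ for every $x$ when $X$ is not identically zero. The energy bound follows from \eqref{Gbounds} and \eqref{Ebounds}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dir}}
Both parts use the following consequence of the concavity of $F$. For $a,b\ge0$ and $v\in[0,1]$,
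\begin{equation}\label{fen}
aF(v)-bv\le\Gamma(a,b),\qquad\text{with equality if }b=aF'(v).
\end{equation}

\begin{proof}[Proof of \eqref{dir1}]
Let $h\in\cH_K$. Since $1-h$ is finitely supported and $u$ is bounded,
\[
\sum(1-h)(u-Pu)=\sum u\,(P^*h-h),
\]
and both series converge absolutely. Adding $\sum h(u-Pu)$ and using Lemma \ref{lem:flux}, we find
\[
\Bcap(K)=\sum\big(u\,P^*h-h\,Pu\big).
\]
On $K$ the summand equals $P^*h$. On $K^c$ it equals $F(Pu)P^*h-h\,Pu$, which is at most $\Gamma(P^*h,h)$ by \eqref{fen}. Hence $\Bcap(K)\le\cE_K(h)$.

For the converse, fix a finite set $\Lambda\supseteq K$. Let $u_\Lambda(x)$ be the probability that some particle lies in $K$ and has its whole ancestral line in $\Lambda$. Then $u_\Lambda=0$ off $\Lambda$, $u_\Lambda=1$ on $K$, and $u_\Lambda=F(Pu_\Lambda)$ on $\Lambda\setminus K$. Also, $u_\Lambda\uparrow u$ as $\Lambda\uparrow\Z^d$.

We now solve the adjoint of the linearized equation. With $\sigma$ the exit time of $S$ from $\Lambda$, set
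\[
w_\Lambda=1_{\Lambda\setminus K}\,F'(Pu_\Lambda),\qquad h(x)=\E_x\Big[\prod_{0\le n<\sigma}w_\Lambda(S_n)\Big].
\]
Then $h=1$ off $\Lambda$ and $h=w_\Lambda P^*h$ on $\Lambda$, so $h\in\cH_K$. Off $\Lambda$ we have $P^*h\le h$, so these points contribute nothing to $\cE_K(h)$. On $\Lambda\setminus K$, equality holds in \eqref{fen} with $a=P^*h$, $b=h$ and $v=Pu_\Lambda$. Consequently,
\[
\cE_K(h)=\sum_\Lambda\big(u_\Lambda P^*h-h\,Pu_\Lambda\big)=\sum h\,Pu_\Lambda-\sum_\Lambda h\,Pu_\Lambda=\sum_{\Lambda^c}Pu_\Lambda.
\]
Since $\sum Pu_\Lambda=\sum u_\Lambda$, the last sum equals
\[
\sum_\Lambda(u_\Lambda-Pu_\Lambda)=\sum_K(1-Pu_\Lambda)-\sum_{\Lambda\setminus K}\Psi(Pu_\Lambda).
\]
The function $\Psi$ is continuous and nondecreasing. By monotone convergence and \eqref{flux}, the right-hand side tends to $\Bcap(K)$ as $\Lambda\uparrow\Z^d$.
\end{proof}

\begin{proof}[Proof of \eqref{dir2}]
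For bounded $U$ and finitely supported $h$ we have
\begin{equation}\label{parts}
U(z)=\sum\big(U\,(P^*h+\delta_z)-h\,PU\big).
\end{equation}
Taking $U=u$ and using \eqref{ric} and \eqref{fen} gives the inequality ``$\le$'' in \eqref{dir2}.

Conversely, let $\Lambda\supseteq K\cup\{z\}$ be finite, and let $U$ be the probability of hitting $K\cup\Lambda^c$. Put $w=1_{\Lambda\setminus K}F'(PU)$. With $Y$ the random walk with step law $\theta$ started at $z$, define
\[
h(y)=\sum_{n\ge0}\E\big[w(Y_0)\cdots w(Y_n);\,Y_n=y\big].
\]
This is finite because $Y$ leaves $\Lambda$ in finite mean time. It vanishes off $\Lambda\setminus K$ and satisfies $h=w(P^*h+\delta_z)$.

We compare the summands in \eqref{dir2} and \eqref{parts}. They coincide on $K$, and, by the equality case of \eqref{fen}, on $\Lambda\setminus K$. Off $\Lambda$ they are $F(1)P^*h$ and $P^*h$, respectively. Thus the functional in \eqref{dir2} is at most $U(z)$. Finally, $U(z)\downarrow u(z)$ as $\Lambda\uparrow\Z^d$, because $\cR(z)$ is almost surely finite.
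\end{proof}

\subsection{Two analytic estimates}
We use the following classical facts, for $1<p<\infty$.

\begin{itemize}
\item The operator $M$ is bounded on $L^p(\R^d)$. So are the Fourier multipliers $\xi_i\xi_j/Q(\xi)$, for any positive definite quadratic form $Q$ (see \cite{Ste70}).
\item If an $L^p(\R^d)$ multiplier is supported in $(-\pi,\pi)^d$, then its periodic extension is an $\ell^p(\Z^d)$ multiplier \cite[Proposition 2.1]{MSW02}.
\item For smooth $\omega$ and all $x,y\in\R^d$ (see \cite{Haj96}),
\begin{equation}\label{haj}
|\omega(x)-\omega(y)|\le C|x-y|\big(M|\nabla\omega|(x)+M|\nabla\omega|(y)\big).
\end{equation}
\item For $d\ge3$, the Green function $g$ of simple random walk satisfies $g\asymp k$ (see \cite[Chapter 4]{LL10}).
\end{itemize}

The first lemma is a standard form of the Marcinkiewicz interpolation theorem. Integrals are taken with respect to Lebesgue measure or counting measure.

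\begin{lemma}\label{lem:int}
Let $\vp$ satisfy \eqref{index}, and let $T$ be a sublinear operator that is bounded on $L^p$ for every $p\in(1,\infty)$. Then
\[
\int\vp(|Tf|)\le C\int\vp(|f|)
\]
for all bounded $f$ with bounded support.
\end{lemma}

\begin{proof}
Fix $p_0\in(1,r_0)$ and $p_1>r$. Splitting $f$ at height $\lambda$ gives
\[
\big|\{|Tf|>2\lambda\}\big|\le C\lambda^{-p_0}\int_{\{|f|>\lambda\}}|f|^{p_0}+C\lambda^{-p_1}\int_{\{|f|\le\lambda\}}|f|^{p_1}.
\]
Multiply by $\vp(\lambda)/\lambda$ and integrate over $\lambda>0$. The claim follows because, by \eqref{index}, each of
\[
\int_0^{t/2}\vp(\lambda)\frac{d\lambda}{\lambda},\qquad\int_0^t\Big(\frac t\lambda\Big)^{p_0}\vp(\lambda)\frac{d\lambda}{\lambda},\qquad\int_t^\infty\Big(\frac t\lambda\Big)^{p_1}\vp(\lambda)\frac{d\lambda}{\lambda}
\]
is comparable to $\vp(t)$.
\end{proof}

The second lemma compares the walk with simple random walk. It takes the place of a pointwise Green function estimate.

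\begin{lemma}\label{lem:mult}
Let $d\ge3$ and let $X$ be as in the first part of Theorem \ref{thm:kak}. There is a linear operator $T$, bounded on $\ell^p(\Z^d)$ for every $p\in(1,\infty)$, such that $G^*f=g*Tf$ for all finitely supported $f\ge0$.
\end{lemma}

\begin{proof}
Let $P_0$ be the transition operator of simple random walk, and let $\Delta(\xi)=d^{-1}\sum_j(1-\cos\xi_j)$ be the symbol of $I-P_0$. The assumptions on $X$ imply that $\operatorname{Re}(1-\hat\theta(\xi))\ge c|\xi|^2$ on $[-\pi,\pi]^d$. We define $T$ by the bounded multiplier $m=\Delta/(1-\hat\theta)$.

Fix $p\in(1,\infty)$. Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Put $\chi_\eps=\chi(\cdot/\eps)$.

\emph{Low frequencies.} Since $X$ is centered, Taylor's formula gives
\[
1-\hat\theta(\xi)=Q(\xi)+\sum_{i,j}\xi_i\xi_j\,b_{ij}(\xi),
\]
where
\[
Q(\xi)=\tfrac12\E[(\xi\cdot X)^2],\qquad b_{ij}(\xi)=\E\Big[X_iX_j\int_0^1(1-t)\big(e^{\mathrm{i}t\xi\cdot X}-1\big)\,dt\Big].
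\]
The form $Q$ is positive definite. Each $b_{ij}$ is the Fourier transform of a finite signed measure $\mu_{ij}$ on $\R^d$ with total mass zero. If $\phi$ is the inverse Fourier transform of $\chi$, then $\chi_{2\eps}b_{ij}$ is the Fourier transform of a function whose $L^1$ norm is at most
\[
\int\|\phi(\cdot-2\eps y)-\phi\|_{L^1}\,|\mu_{ij}|(dy).
\]
This tends to $0$ with $\eps$. We can therefore fix $\eps<1/2$ such that
\[
b=\chi_{2\eps}\sum_{i,j}b_{ij}\,\frac{\xi_i\xi_j}{Q}
\]
has $L^p(\R^d)$ multiplier norm at most $1/2$. On the support of $\chi_\eps$ we have $1-\hat\theta=Q(1+b)$, so
\[
\chi_\eps m=\frac{\chi_\eps\Delta}{Q}\sum_{n\ge0}(-b)^n.
\]
The function $\chi_\eps\Delta/Q$ is a sum of the multipliers $\xi_j^2/Q$ times smooth compactly supported functions. Hence $\chi_\eps m$ is an $L^p(\R^d)$ multiplier, and its periodic extension is an $\ell^p$ multiplier.

\emph{High frequencies.} On the torus, $1-\hat\theta+\chi_{\eps/2}$ has an absolutely convergent Fourier series and a strictly positive real part. By Wiener's lemma, its reciprocal also has an absolutely convergent Fourier series. So does
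\[
(1-\chi_\eps)m=\frac{(1-\chi_\eps)\Delta}{1-\hat\theta+\chi_{\eps/2}}.
\]
This proves that $T$ is bounded on $\ell^p$.

\emph{The identity.} For $a\in[1/2,1)$ we have $|1-a\hat\theta(\xi)|\ge c|\xi|^2$, and $|\xi|^{-2}$ is locally integrable. Letting $a\uparrow1$ in the Fourier representation of $\sum_na^n(P^*)^nf$, we obtain
\[
G^*f(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{\hat f(\xi)\,e^{-i\xi\cdot x}}{1-\hat\theta(\xi)}\,d\xi.
\]
Thus $G^*f$ vanishes at infinity and $(I-P_0)G^*f=Tf$. Since $Tf\in\ell^{4/3}$ and $g\in\ell^4$, the function $g*Tf$ also vanishes at infinity and solves the same equation. The two functions agree by the maximum principle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kak}}
We use without further mention that \eqref{index} gives $\vp(Ct)\le C'\vp(t)$ and $\vp(s+t)\le C(\vp(s)+\vp(t))$.

\begin{proof}[The lower bound]
Let $h\in\cH_K$, and let $f$ be as in Lemma \ref{lem:pot}. On $K$, Lemma \ref{lem:mult} gives
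\[
1\le G^*f=g*Tf\le C\,k*|Tf|.
\]
Since $0\le f\le1$, Lemmas \ref{lem:int} and \ref{lem:pot} imply that
\[
\Cp_\vp(K)\le\sum\vp(C|Tf|)\le C\sum\vp(f)\le C\sum\Psi^*(f)\le C\cE_K(h).
\]
Take the infimum over $h$ and apply \eqref{dir1}.
\end{proof}

For the upper bound we construct a test function on $\R^d$, where $P^*$ acts by the same formula as on $\Z^d$.

\begin{lemma}\label{lem:cut}
Let $f\ge0$ satisfy $k*f\ge1$ on $K$. There is a smooth $\omega:\R^d\to[0,1]$ which vanishes on $K+[0,1]^d$ and equals $1$ outside a compact set, such that $W=|\nabla\omega|^2+|\nabla^2\omega|$ satisfies
\[
\int_{\R^d}\vp(W)\le C\sum\vp(f).
\]
\end{lemma}

\begin{proof}
After restricting $f$ to a large finite set, we still have $k*f\ge1/2$ on $K$. Fix a smooth probability density $\phi$ supported in $(0,1)^d$, and set
\[
\varrho=\sum_yf(y)\phi(\cdot-y),\qquad\eta=C_0\,|\cdot|^{2-d}*\varrho.
\]
Then $\int\vp(\varrho)\le C\sum\vp(f)$. The function $\eta$ is smooth and vanishes at infinity. For a suitable $C_0=C_0(d)$, it is at least $1$ on $K+[0,1]^d$.

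Splitting the integral for $\nabla\eta$ at distance $t$ gives $|\nabla\eta|\le C(tM\varrho+t^{-1}\eta)$ for every $t>0$. Optimizing in $t$ yields Hedberg's inequality
\[
|\nabla\eta|^2\le C\eta\,M\varrho.
\]
Let $H:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\omega=H(\eta)$. The derivatives of $H$ are supported in $[1/2,1]$, so
\[
W\le C\big(M\varrho+|\nabla^2\eta|\big).
\]
Each second derivative of $\eta$ is obtained from $\varrho$ by a constant multiple of a multiplier $\xi_i\xi_j/|\xi|^2$. Lemma \ref{lem:int} completes the proof.
\end{proof}

\begin{proof}[The upper bound]
Let $f$, $\omega$ and $W$ be as in Lemma \ref{lem:cut}. Fix an integer $N>2r$ and put $h=\omega^N$. For each $z\in[0,1)^d$, the restriction of $h(\cdot+z)$ to $\Z^d$ belongs to $\cH_K$. Averaging over $z$ in \eqref{dir1} and \eqref{Ebounds} gives
\begin{equation}\label{avg}
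\Bcap(K)\le C\int_{\R^d}\Gamma(P^*h,h)\,dx.
\end{equation}

\emph{Step 1: a pointwise bound.} For $x\in\R^d$, define the random increment $\zeta=\omega(x-X)-\omega(x)$, and set
\[
A(x)=|\E[\zeta]|+\E[\zeta^2],\qquad J(x)=\E[|\zeta|^N].
\]
If $s$ and $s+t$ belong to $[0,1]$, Taylor's formula gives
\[
(s+t)^N-s^N\le Ns^{N-1}t+C\big(s^{N-2}t^2+|t|^N\big).
\]
Hence $D=(P^*h-h)_+$ satisfies
\[
D\le C_1\big(\omega^{N-2}A+J\big).
\]
We claim that
\begin{equation}\label{point}
\Gamma(P^*h,h)\le C\big(\vp(A)+J\big).
\end{equation}
If $D\le2C_1J$, this follows from \eqref{Gbounds}. Otherwise $0<D\le2C_1\omega^{N-2}A$, and so $P^*h>h>0$. By Assumption A and the two inequalities in \eqref{index},
\[
\Gamma(P^*h,h)\le C\,P^*h\;\vp\Big(\frac D{P^*h}\Big)\le C\,h\,\vp\Big(\frac Dh\Big)\le C\omega^N\vp\Big(\frac A{\omega^2}\Big)\le C\omega^{N-2r}\vp(A).
\]
This proves \eqref{point}.

\emph{Step 2: the diffusive term.} Since $X$ is centered, $\E[\zeta]=\E[\zeta+X\cdot\nabla\omega(x)]$. Taylor's formula and the Cauchy--Schwarz inequality give
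\[
A(x)\le\E\Big[|X|^2\int_0^1W(x-tX)\,dt\Big].
\]
The right-hand side is the convolution of $W$ with a measure of finite mass $\E[|X|^2]$. Such a convolution is bounded on every $L^p$, so Lemma \ref{lem:int} yields
\begin{equation}\label{diff}
\int\vp(A)\le C\int\vp(W).
\end{equation}

\emph{Step 3: the jump term.} Let $V=M|\nabla\omega|$. Using $|\zeta|\le1$, inequality \eqref{haj} and the translation invariance of Lebesgue measure, we get
\[
\int J\le C\int\E\big[\min(1,|X|V(x))^N\big]\,dx.
\]
The bound in Assumption B extends to all $t>0$, because $\vp(t^{-2})\ge\vp(1)>0$ for $t\le1$. Therefore, for every $v>0$,
\begin{align*}
\E\big[\min(1,|X|v)^N\big]&=\int_0^1Nt^{N-1}\,\PP[|X|>t/v]\,dt\\
&\le C\int_0^1t^{N-1}\vp(v^2/t^2)\,dt\\
&\le C\vp(v^2)\int_0^1t^{N-1-2r}\,dt\le C\vp(v^2).
\end{align*}
By the Cauchy--Schwarz inequality, $V^2\le M(|\nabla\omega|^2)\le MW$. One more application of Lemma \ref{lem:int} gives
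\begin{equation}\label{jump}
\int J\le C\int\vp(MW)\le C\int\vp(W).
\end{equation}

Combining \eqref{avg}--\eqref{jump} with Lemma \ref{lem:cut}, we obtain $\Bcap(K)\le C\sum\vp(f)$. Taking the infimum over $f$ completes the proof.
\end{proof}

\end{document}
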